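\documentclass[prl,onecolumn,floatfix]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Screening lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title{Competition between plants needs neither heavy tails nor bistability\\ to stabilise fairy circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dry grasslands of south-western Africa are dotted with fairy circles, bare discs bordered by denser grass. Simulations of a non-local model of plant growth have suggested that, away from pattern-forming instabilities, stable discs require a competition kernel with a Lorentzian-like tail and bistability of the uniform states. We prove the existence and nonlinear stability of fairy circles in the same two-dimensional model when the competition range $L$ is large compared with the dispersal length, and we find that neither condition is needed. At fixed competition strength, the stability of circles much smaller than $L$ is decided by the behaviour of a screened kernel at the origin. We obtain the size--aridity law, the height of the fringe and both ends of the stable range, with their leading constants. The smallest stable radius is of order $L^{2/3}$. An elliptic deformation sets in at a radius of order $L^{4/5}$ for Gaussian and Lorentzian kernels alike, and of order $L^{3/4}$ for the exponential kernel. For suitably weak competition, every continuous kernel that is positive at the origin, even one of compact support, sustains stable circles whose radius is any prescribed multiple of $L$.
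\end{abstract}

\maketitle

In dry climates, plants help their closest neighbours and compete for water with more distant ones. The difference between the two ranges can break a uniform cover into vegetated and bare areas \cite{LL,Lefever09}. The fairy circles (FCs) of the Namib margin, which persist for decades \cite{Rooyen}, are often explained in this way, although termites have also been proposed as their cause \cite{Juergens}. Localised gaps were obtained near a pattern-forming (Turing) instability in Ref.~\cite{TLV}. Fernandez-Oto, Tlidi, Escaff and Clerc \cite{FTEC} then found numerically, far from such an instability, stable gaps with a bare plateau and a fringe. These widen with aridity, vanish below a lower threshold and deform above an upper one. The authors attributed them to two ingredients, bistability of the uniform states and a ``strong'' kernel decaying more slowly than an exponential. They argued that Gaussian and exponential kernels leave bare domains unstable. The supporting theory is a formal calculation of front interaction in one dimension \cite{FCET,EFCT}. For reaction--diffusion models of drylands, radial gaps have since been constructed at small \cite{Hill} and large \cite{BCDL} amplitude, with stability studied numerically or formally. Recent work on competition kernels addresses the onset and selection of extended patterns \cite{CDC,PSM}. We know of no proof that the model of Ref.~\cite{FTEC} has a stable FC for any kernel.

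In this Letter we give such a proof for general kernels, and show that both ingredients can be removed. Theorems \ref{T1} and \ref{T2} treat competition of fixed, not necessarily small, strength. They give the circles, their fringe, their growth with aridity and their stability thresholds. Theorem \ref{T3} treats weak competition and circles that may be much wider than the competition range. The underlying balance between curvature and long-range inhibition, with collapse at small radius and elliptic deformation at large radius, is known from the asymptotic theory of activator--inhibitor systems \cite{OMK,MO,GMP}; see also Refs.~\cite{KM,vHS}, and Ref.~\cite{FFMMM} for a variational analogue. Our construction follows the usual perturbation scheme for transition layers. The new points are the screening of a general kernel by the surrounding vegetation, and error estimates for the full non-variational equation that are uniform in the radius and in the angular wavenumber.

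The biomass density $b({\bf r},t)$, with ${\bf r}\in\mathbb R^2$ and $r=|{\bf r}|$, obeys \cite{Lefever09,FTEC}
\begin{equation}\label{model}
\partial_t b=\nabla^2 b+F(b,M),\qquad F(b,M)=b\,[g(b)-M],\qquad g(b)=(1-b)e^{\xi_f b},\qquad M=\mu\, e^{\xi_c K_L*b}.
\end{equation}
Here $\mu$ is the aridity, $M$ is the local mortality, and $\xi_f$ and $\xi_c>0$ measure facilitation and competition. The kernel is $K_L({\bf r})=L^{-2}K(r/L)$. We assume that $K$ is radial, non-negative, bounded, continuous at the origin and of unit integral. Reference \cite{FTEC} takes $K\propto(1+r^2)^{-n}$ with $n>1$.

Let $\xi_f>1$, so that $g$ first rises from $g(0)=1$ and then falls. For a constant mortality $M\in(1,\max g)$, the function $F(\cdot,M)$ has three zeros $0<b_-<b_+$. The integral $\int_0^{b_+}F\,db$ decreases strictly with $M$ and changes sign. Call its zero $M_*$, and put $b_*=b_+(M_*)$. There is then an increasing front $U(z)$ with
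\[
U''+F(U,M_*)=0,\qquad U(-\infty)=0,\qquad U(0)=b_*/2,\qquad U(+\infty)=b_*,
\]
which approaches its limits exponentially. All results will be expressed through the positive constants
\begin{gather*}
\sigma=\int U'^2dz,\qquad \omega^2=-b_*g'(b_*),\qquad a_*=\xi_cM_*b_*,\qquad \chi=\frac{a_*}{\omega^2},\\
\gamma=\frac{\xi_cM_*b_*^3}{2\sigma},\qquad \nu=\frac{2\sigma(1+\chi)}{M_*b_*^2},\qquad \mu_*=M_*e^{-\xi_cb_*}.
\end{gather*}

At $\mu=\mu_*$ the uniform cover $b_*$ is stationary, with linearisation $\cL_\infty=\nabla^2-\omega^2-a_*K_L*$. Write $\hat K(k)=\int Ke^{-i{\bf k}\cdot{\bf r}}d{\bf r}$. We exclude a Turing instability by assuming
\begin{equation}\label{noT}
\vartheta:=\inf_k\,[1+\chi\hat K(k)]>0 .
\end{equation}
This is automatic when $\hat K\ge0$. Note that $\vartheta\le1$. The symbol of $-\cL_\infty$ is at least $k^2+\vartheta\omega^2$, so $\cL_\infty^{-1}:H^{-1}\to H^1$ is bounded uniformly in $L$. We define the \emph{screened kernel} $G\in L^2$ by $\hat G=\hat K/(1+\chi\hat K)$. Since $G=K-\chi K*G$, it is bounded and continuous at the origin, where its value is
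\begin{equation}\label{G0}
G_0=K(0)-\chi\int\frac{\hat K^2}{1+\chi\hat K}\,\frac{d{\bf k}}{4\pi^2}.
\end{equation}

Until Theorem \ref{T3}, we fix $\xi_f>1$, $\xi_c$ and $K$ satisfying (\ref{noT}), and consider radii in the range
\begin{equation}\label{range}
L^{1/2}\le R\le\delta L,\qquad\text{with}\qquad \eta:=\frac1R+\frac{R^2}{L^2}.
\end{equation}
A small $\delta$ forces $L$ and $R$ to be large. The positive constants $C,c,D$ do not depend on $R$ or $L$. The symbol $o(\cdot)$ refers to an arbitrary sequence with $R\ge L^{1/2}$ and $R/L\to0$, so the estimates are uniform in (\ref{range}) as $\delta\to0$. Along such a sequence $e^{-cR}$ is smaller than any power of $1/L$. The norms $\|\cdot\|_p$ are those of $L^p(\mathbb R^2)$.

\begin{theorem}\label{T1}
For small $\delta$ and all $R,L$ satisfying (\ref{range}), Eq.~(\ref{model}) has, at an aridity $\mu(R)$, a positive radial stationary solution $b_R$ with $b_R(R)=b_*/2$. It tends to a uniform cover $b_s$, with $b_R-b_s\in H^2$, and the family is $C^1$ in $R$. Moreover $b_R=U(r-R)+O(\eta)$ uniformly, $b_R\le Ce^{-c(R-r)}$ for $r\le R$, and
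\begin{align}
\frac{\mu(R)}{\mu_*}-1&=\nu\Big[\frac1R+\pi\gamma G_0\frac{R^2}{L^2}\Big]+o(\eta),\label{law}\\
b_R(2R)-b_s&=\pi\chi b_*\frac{R^2}{L^2}\,[G_0+o(1)].\label{fringe}
\end{align}
\end{theorem}

Thus the circle has a bare plateau and, if $G_0>0$, a fringe denser than the distant cover.

The proofs use two standard facts. First, the potential $V_*(z)=F_b(U(z),M_*)$ has the negative limits $1-M_*$ and $-\omega^2$, and $U'>0$ solves $\psi''+V_*\psi=0$. Hence every bounded solution of this equation is a multiple of $U'$, and
\begin{equation}\label{gap}
\int\big(|\psi'|^2-V_*|\psi|^2\big)dz\ge c_0\Big(\int|\psi|^2dz-\frac1\sigma\Big|\int\psi U'dz\Big|^2\Big)
\end{equation}
for some $0<c_0<\min(M_*-1,\vartheta\omega^2)$. Second, let $\nabla^2\phi+W\phi=h$ with $|\phi|\le C$. Suppose that $W\le-c$ in the region $r\le R-D$, or that $W\le-c$ in the region $r\ge R+D$ and $\phi\to0$ at infinity. Then, in that region and with a smaller $c$,
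\begin{equation}\label{barrier}
|\phi|\le Ce^{-c|r-R|}+C\|h\|_\infty .
\end{equation}
This is the maximum principle with the barriers $e^{-cR}\cosh(cr)$ and $e^{-c(r-R)}$.

To construct the circle, let $U_R$ be $U(r-R)$ multiplied by a fixed smooth cutoff that vanishes for $r\le1$ and equals one for $r\ge2$. We seek a function $\phi$ and a number $s$ with
\[
b=(1+s)U_R+\phi,\qquad b_s=(1+s)b_*,\qquad \mu=g(b_s)e^{-\xi_cb_s},
\]
so that $M=g(b_s)\exp[\xi_cK_L*(b-b_s)]$. Let $Y$ be the space of continuous radial $L^2$ functions vanishing at infinity, with the norm
\[
\|h\|_Y=\|h\|_\infty+L^{-1}\|h\|_2,
\]
and let $X=\{\phi\in Y:\nabla^2\phi\in Y\}\subset H^2$ carry the graph norm. We need a zero of
\[
\Phi:X\times\mathbb R\to Y\times\mathbb R,\qquad \Phi(\phi,s)=\big(\nabla^2b+F(b,M),\ b(R)-b_*/2\big).
\]
The space $\mathbb R\oplus Y$ is a Banach algebra on which $K_L*$ has norm one, and $\|U_R-b_*\|_X\le C$. So the second derivatives of $\Phi$ are uniformly bounded on the unit ball. We have $\|K_L\|_\infty\le C/L^2$, $\|K_L\|_2\le C/L$ and $\|U_R-b_*\|_1\le CR^2$. Therefore $\|K_L*(U_R-b_*)\|_Y\le CR^2/L^2$. The curvature term $U_R'/r$ has norm $O(1/R)$, and so $\|\Phi(0,0)\|\le C\eta$.

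Up to an error $O(\eta)$ in operator norm, the derivative of $\Phi$ at $(0,0)$ maps $(\phi,s)$ to $(h,d)$, where
\begin{equation}\label{lin}
h=\nabla^2\phi+V_*\phi-\xi_cM_*U\,K_L*\phi+sZ,\qquad d=\phi(R)+sb_*/2 .
\end{equation}
Here $Z=U''+(V_*+\omega^2)U$, and $U,V_*,Z$ are evaluated at $r-R$. The function $Z$ decays exponentially on both sides, and $\int ZU'dz=\omega^2b_*^2/2\neq0$. We claim that
\begin{equation}\label{apriori}
\|\phi\|_X+|s|\le C(\|h\|_Y+|d|).
\end{equation}
The coefficients in (\ref{lin}) differ from their limits at infinity by functions of $L^2$ norm $O(R)$. Inverting $\cL_\infty$ therefore gives
\begin{equation}\label{L2}
\|K_L*\phi\|_\infty\le CL^{-1}\|\phi\|_2\le C\|h\|_Y+C(R/L)(\|\phi\|_\infty+|s|).
\end{equation}
It remains to bound $\|\phi\|_\infty+|s|$. Suppose that this quantity equals one along a sequence with $\|h\|_Y+|d|\to0$. By (\ref{L2}) the non-local term tends to zero uniformly. Along a subsequence, $s\to s_\infty$ and $\phi(R+z)$ converges locally uniformly to a bounded solution of $\psi''+V_*\psi+s_\infty Z=0$. Integration against $U'$ gives $s_\infty=0$. Then $\psi$ is a multiple of $U'$ with $\psi(0)=0$, so $\psi=0$. The maximum principle in $|r-R|\ge D$, where $V_*\le-c$, now gives $\|\phi\|_\infty\to0$. This contradiction proves (\ref{apriori}).

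On radial functions, the map (\ref{lin}) from $H^2\times\mathbb R$ to $L^2\times\mathbb R$ is a compact perturbation of $\cL_\infty\oplus1$, so it has index zero. An $H^2$ solution with $h\in Y$ lies in $X$. By (\ref{apriori}), the map is thus invertible from $X\times\mathbb R$ to $Y\times\mathbb R$, with a uniformly bounded inverse. The contraction principle gives a zero of $\Phi$ with $\|\phi\|_X+|s|\le C\eta$, unique in a ball of fixed radius. The implicit function theorem makes it $C^1$ in $R$, and elliptic regularity puts $b-b_s$ in every Sobolev space $H^j$. For $r\ge R-D$ we have $b\ge U(-D)-C\eta>0$. For $r\le R-D$ with $D$ large, $g(b)-M\le-c$, so the maximum principle and (\ref{barrier}) give $0<b\le Ce^{-c(R-r)}$.

Equations (\ref{law}) and (\ref{fringe}) depend on the competition felt at the edge of the circle. The vegetation within a distance of order $L$ responds to the gap, and its response contributes at the same order as the gap itself. The next lemma accounts for this by replacing $K_L$ with $G_L=L^{-2}G(\cdot/L)$. Let $\zeta$ be a fixed smooth function of $r/R$ with values in $[0,1]$, equal to one for $r\le2R$ and to zero for $r\ge3R$.

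\begin{lemma}
Let $\phi\in H^2$ be real, with $|\phi|\le C$, and let $\nabla^2\phi+W\phi=Aw$, where $w=K_L*\phi$ and $|W|+|A|\le C$. Suppose that $W\le-c$ for $r\ge R+D$, and that $W=-\omega^2+o(1)$ and $A=a_*+o(1)$ uniformly for $r\ge3R/2$. Put $\phi_i=\zeta\phi$, $\phi_e=\phi-\phi_i$, $N=1+\|\phi_i\|_1$ and $\rho=\phi_e+\chi G_L*\phi_i$, so that
\begin{equation}\label{split}
w=G_L*\phi_i+K_L*\rho .
\end{equation}
(a) Then $\|w\|_\infty\le CN/L^2$, and $w=L^{-2}[G_0\int\phi_i+o(N)]$ uniformly for $r\le3R$.

\noindent(b) If also $K\in H^1$ and $\int\phi_i=0$, then $\|\rho\|_2=o(NR/L^2)$.
\end{lemma}

\begin{proof}
A direct calculation gives $\cL_\infty\phi_e=a_*K_L*\phi_i+E$, where
\[
E=-2\nabla\cdot(\phi\nabla\zeta)+\phi\nabla^2\zeta+(1-\zeta)\big[(A-a_*)w-(W+\omega^2)\phi\big]-a_*\zeta w .
\]
We bound the first two terms using (\ref{barrier}) and $\|\nabla\zeta\|_2+\|\nabla^2\zeta\|_2\le C$. This yields
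\begin{equation}\label{E}
\|E\|_{H^{-1}}\le C\|w\|_\infty+Ce^{-cR}+o(1)\big(\|K_L*\phi_i\|_2+\|\phi_e\|_2\big)+CR\sup_{r\le3R}|w| .
\end{equation}
Furthermore $\rho=\cL_\infty^{-1}E+S*\phi_i$, with
\[
\hat S(k)=\frac{\chi\,k^2\,\hat G(Lk)}{k^2+\omega^2[1+\chi\hat K(Lk)]},\qquad |\hat S(k)|\le C\min(1,k^2)\,|\hat K(Lk)| .
\]
Rescaling $k$ and using dominated convergence, we get $\|S\|_2=o(1/L)$. If $K\in H^1$, we also get $\|\nabla S\|_2=o(1/L^2)$.

For (a), note that $\|K_L*\phi_i\|_2\le CN/L$ and $\|w\|_\infty\le CN/L^2+C\|\phi_e\|_2/L$. By (\ref{E}), $\|E\|_{H^{-1}}=o(N/L+\|\phi_e\|_2)$. Inverting $\cL_\infty$ gives $\|\phi_e\|_2\le CN/L$, and then $\|\rho\|_2=o(N/L)$. Hence $\|K_L*\rho\|_\infty=o(N/L^2)$. Since $G$ is bounded and continuous at the origin, (a) follows from (\ref{split}).

For (b), the vanishing integral gives $\|f*\phi_i\|_2\le3RN\|\nabla f\|_2$ for every $f\in H^1$. Thus $\|K_L*\phi_i\|_2\le CNR/L^2$ and $\|S*\phi_i\|_2=o(NR/L^2)$. By (a), $\sup_{r\le3R}|w|=o(N/L^2)$, so (\ref{E}) improves to $\|E\|_{H^{-1}}=o(NR/L^2+\|\phi_e\|_2)$. As before, $\|\phi_e\|_2\le CNR/L^2$ and $\|\rho\|_2=o(NR/L^2)$.
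\end{proof}

We apply the lemma to $u=b-b_s$, which solves its equation with $W=b\,[g(b)-g(b_s)]/u$ and $A=b\,g(b_s)(e^{\xi_cw}-1)/w$, the quotients being extended by continuity. Here $N\le CR^2$ and $\int\zeta u=-\pi b_*R^2[1+o(1)]$. Therefore
\begin{equation}\label{wu}
w=K_L*u=-\pi b_*\frac{R^2}{L^2}[G_0+o(1)]\qquad (r\le3R).
\end{equation}
On $3R/2\le r\le3R$, the function $v=u-\pi\chi b_*G_0R^2/L^2$ then satisfies $\nabla^2v+Wv=o(R^2/L^2)$. Exponential barriers from the two edges of this annulus give $v(2R)=o(R^2/L^2)$, which is (\ref{fringe}).

Next, $\psi=b-U(r-R)$ and $\psi'$ are $O(\eta)$, and so is $M-M_*$. For $|r-R|\le R/2$ the stationary equation reads
\[
\psi''+V_*\psi+U'/r-(M-M_*)U=O(\eta^2),\qquad M-M_*=g(b_s)-M_*+\xi_cM_*w+O(\eta^2).
\]
Integrate against $U'(r-R)$ over this interval. The first two terms leave only exponentially small boundary values, and (\ref{wu}) gives
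\[
g(b_s)-M_*=\frac{2\sigma}{b_*^2}\Big[\frac1R+\pi\gamma G_0\frac{R^2}{L^2}\Big]+o(\eta).
\]
Expanding $\mu=g(b_s)e^{-\xi_cb_s}$ gives $\mu/\mu_*-1=(1+\chi)[g(b_s)-M_*]/M_*+O(\eta^2)$. This proves (\ref{law}) and completes the proof of Theorem \ref{T1}.

We now ask which of these circles recover their size and shape after a disturbance. We call a circle \emph{stable} if every solution that starts close enough to it in $H^2(\mathbb R^2)$ stays close and converges exponentially to one of its translates. No symmetry is imposed on the disturbance. We call it \emph{unstable} if its linearisation has a positive eigenvalue.

The upper threshold depends on the shape of the kernel at the origin. To locate it we shall assume
\begin{equation}\label{core}
K\in H^1(\mathbb R^2),\qquad K(r)=K(0)-\kappa r^\beta+o(r^\beta)\quad(r\to0),\qquad 0<\beta\le2 .
\end{equation}
Then $k^2\hat K\hat G$ is integrable, so $K*G$ is $C^2$. It follows that $G(r)=G_0-G_1r^\beta+o(r^\beta)$, where
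\begin{equation}\label{G1}
G_1=\kappa\quad(\beta<2),\qquad G_1=\kappa-\frac\chi4\int\frac{k^2\hat K^2}{1+\chi\hat K}\,\frac{d{\bf k}}{4\pi^2}\quad(\beta=2).
\end{equation}
When $G_0>0$ and $G_1>0$, respectively, we set
\begin{equation}\label{Rpm}
R_-=\Big(\frac{L^2}{2\pi\gamma G_0}\Big)^{1/3},\qquad R_+=\Big(\frac{3L^{2+\beta}}{\gamma G_1J}\Big)^{1/(3+\beta)},\qquad J=\frac{2\beta(1+\beta)}{(2+\beta)(4+\beta)}\int_0^{2\pi}\Big(2\sin\frac\theta2\Big)^\beta d\theta .
\end{equation}
In particular $J=32/15$ for $\beta=1$, and $J=2\pi$ for $\beta=2$.

\begin{theorem}\label{T2}
Fix $\epsilon\in(0,1)$ and $\Lambda>2$. For small enough $\delta$, the circles of Theorem \ref{T1} have the following properties.

(i) If $G_0<0$, all are unstable. If $G_0=0$, those with $R\le\Lambda L^{2/3}$ are unstable.

(ii) If $G_0>0$, they are unstable for $R\le(1-\epsilon)R_-$ and stable for $(1+\epsilon)R_-\le R\le\Lambda R_-$. Moreover $\mu'(R)<0$ for $R\le(1-\epsilon)R_-$, and $\mu'(R)>0$ for $R\ge(1+\epsilon)R_-$.

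(iii) If (\ref{core}) holds with $G_0>0$ and $G_1>0$, they are stable for $(1+\epsilon)R_-\le R\le(1-\epsilon)R_+$ and unstable for $R\ge(1+\epsilon)R_+$. The first mode to grow is $\cos2\theta$, and non-circular stationary gaps bifurcate at a radius between $(1-\epsilon)R_+$ and $(1+\epsilon)R_+$.

(iv) If (\ref{core}) holds with $G_0>0$ and $G_1<0$, they are stable for $(1+\epsilon)R_-\le R\le\delta L$.
\end{theorem}

The linearisation at $b=b_R$ is $\cL=\nabla^2+V-aK_L*$, where
\[
V=F_b(b,M)=V_*(r-R)+O(\eta),\qquad a=\xi_cMb=\xi_cM_*U(r-R)+O(\eta).
\]
It is a bounded perturbation of $\nabla^2$. It is also a relatively compact perturbation of its self-adjoint limit at infinity, which is $\cL_\infty+O(\eta)$. Its spectrum in $\Rea\lambda\ge-c_0/2$ therefore consists of finitely many eigenvalues of finite multiplicity. By rotation and reflection symmetry, it suffices to study the real operators $\cL_m$ on $L^2(r\,dr)$ that describe its action on $\varphi(r)e^{im\theta}$, for $m\ge0$. Below, $m$ may vary along the sequence, and constants do not depend on it.

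We first show that each mode has at most one eigenvalue that can cause instability. Convolution with $K_L$, preceded or followed by multiplication by $f$, has operator norm at most $\|f\|_2\|K_L\|_2$. Writing $\mathbf 1$ for the indicator function of $r>2R$, we deduce that
\begin{equation}\label{op}
aK_L*\phi=a_*\mathbf 1\,K_L*(\mathbf 1\phi)+o(\|\phi\|_2)\qquad\text{in }L^2 .
\end{equation}
Since $a_*\hat K\ge-(1-\vartheta)\omega^2$, it follows that
\[
-\Rea\langle\cL_m\varphi,\varphi\rangle\ge\int\Big(|\varphi'|^2+\frac{m^2}{r^2}|\varphi|^2-V^+|\varphi|^2\Big)r\,dr-o(1)\|\varphi\|^2,\qquad V^+=V_*(r-R)+(1-\vartheta)\omega^2\mathbf 1 .
\]
Choose smooth functions $j_1,j_2$ of $r/R$ with $j_1^2+j_2^2=1$, such that $j_1=1$ for $|r-R|\le R/4$ and $j_1=0$ for $|r-R|\ge R/2$. Splitting the gradient term between $j_1\varphi$ and $j_2\varphi$ costs $O(R^{-2})\|\varphi\|^2$. On the support of $j_2$ we have $V^+\le-c_0$. To $\psi=r^{1/2}j_1\varphi$ we apply (\ref{gap}), again at a cost $O(R^{-2})\|\varphi\|^2$. Let $p$ be the unit vector proportional to $r^{-1/2}j_1U'(r-R)$, let $P$ be the orthogonal projection on $p$, and put $Q=1-P$. Using $\|P\varphi\|\le2R\|\varphi/r\|$, we obtain
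\begin{equation}\label{coerc}
\Rea\langle\cL_m\varphi,\varphi\rangle\le-c_0\|Q\varphi\|^2-\frac{m^2}{4R^2}\|P\varphi\|^2+o(1)\|\varphi\|^2 .
\end{equation}
An eigenvalue with $\Rea\lambda\ge0$ thus requires $m=o(R)$, which we assume from now on.

The equation for $U'$, Eq.~(\ref{op}) and $\mathbf 1p=0$ give $\|\cL_mp\|+\|\cL_m^*p\|=o(1)$. So $\cL_m$ differs from $0\oplus Q\cL_mQ$ by an operator of norm $o(1)$. By (\ref{coerc}), the resolvent of $0\oplus Q\cL_mQ$ has norm at most $\max(1/|\lambda|,3/c_0)$ for $\Rea\lambda\ge-c_0/2$. A Neumann series and the Riesz projection around zero show that $\cL_m$ has exactly one eigenvalue $\lambda_m$ in this half-plane. It is algebraically simple, real and $o(1)$. Translation invariance gives $\lambda_1=0$.

To find the sign of the other $\lambda_m$, take a real eigenfunction $\phi=\varphi_m(r)\cos m\theta$ with $\sup|\varphi_m|=\sup U'$. Write $w=K_L*\phi=w_m(r)\cos m\theta$, so that
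\begin{equation}\label{ode}
(r\varphi_m')'-m^2\varphi_m/r+r(V-\lambda_m)\varphi_m=r\,a\,w_m .
\end{equation}
The screening lemma applies with $W=V-\lambda_m$ and $A=a$, and gives $\|w\|_\infty\le CN/L^2$. Using (\ref{barrier}) on both sides of the front, we find $N\le CR+CR^2N/L^2$. Hence $N\le CR$ and
\begin{equation}\label{decay}
|\varphi_m(r)|\le Ce^{-c|r-R|}+CR/L^2 .
\end{equation}
The maximum of $|\varphi_m|$ is therefore attained at a bounded distance from $R$. By (\ref{ode}), every local limit of $\varphi_m(R+z)$ is $\pm U'$. We choose the sign to be positive, and (\ref{decay}) gives
\begin{equation}\label{L1}
\int_0^{3R}|\varphi_m(r)-U'(r-R)|\,dr\to0 .
\end{equation}

We now compare mode $m$ with the translation mode, which eliminates the potential $V$ exactly. Green's identity for (\ref{ode}) on $[R/2,3R/2]$ reads
\[
\lambda_m\int r\varphi_m\varphi_1\,dr=(1-m^2)\int\frac{\varphi_m\varphi_1}{r}\,dr+\int ra\,(w_1\varphi_m-w_m\varphi_1)\,dr+\big[r(\varphi_m'\varphi_1-\varphi_1'\varphi_m)\big]_{R/2}^{3R/2}.
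\]
Near the end points the eigenfunctions are $O(R/L^2)$, and so are their derivatives by the interior gradient estimate. The boundary term is thus $O(R^3/L^4)=o(1/R)$. Suppose that, uniformly on this interval and for $j=1,m$,
\begin{equation}\label{form}
w_j(r)=b_*\Theta\,[\Omega_j(r/R)+o(1)],
\end{equation}
where $\Theta>0$ and the functions $\Omega_j$ are uniformly bounded and equicontinuous. Then (\ref{L1}) and $\int UU'dz=b_*^2/2$ turn the identity into
\begin{equation}\label{master}
R^2\lambda_m=(1-m^2)[1+o(1)]+\gamma R^2\Theta\,[\Omega_1(1)-\Omega_m(1)+o(1)]\qquad(m\ne1).
\end{equation}

Part (a) of the lemma and (\ref{L1}) give (\ref{form}) with $\Theta=R/L^2$, $\Omega_0=2\pi G_0$, and $\Omega_j=0$ for $j\ge1$. Therefore
\begin{align}
R^2\lambda_0&=1+o(1)-2\pi\gamma\frac{R^3}{L^2}[G_0+o(1)],\label{l0}\\
R^2\lambda_m&=(1-m^2)[1+o(1)]+o(R^3/L^2)\qquad(m\ge2).\label{lm0}
\end{align}
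These formulas give the signs required in (i) and (ii).

For larger circles we need to resolve the last term of (\ref{lm0}). Assume (\ref{core}) and let $m\ge1$. Then $\int\phi_i=0$, and $K_L*\rho$ vanishes at the origin because it belongs to mode $m$. By part (b),
\[
\|\nabla K_L*\rho\|_\infty\le CL^{-2}\|\rho\|_2=o(R^2/L^4).
\]
So $K_L*\rho=o(R^3/L^4)$ for $r\le3R$. As $\beta\le2$, this is $o(\Theta)$ with $\Theta=R^{1+\beta}/L^{2+\beta}$. Insert the expansion of $G$ into (\ref{split}). The constant $G_0$ drops out, and (\ref{L1}) gives (\ref{form}) with
\[
\Omega_j(t)=-G_1\int_0^{2\pi}|t-e^{i\theta}|^\beta\cos j\theta\,d\theta .
\]
With $I_m=\int_0^{2\pi}(2\sin\frac\theta2)^\beta\cos m\theta\,d\theta$, Eq.~(\ref{master}) becomes
\begin{equation}\label{lm}
R^2\lambda_m=(1-m^2)[1+o(1)]+\gamma\frac{R^{3+\beta}}{L^{2+\beta}}\,[G_1(I_m-I_1)+o(1)]\qquad(m\ge2).
\end{equation}
Integrating the derivative of $(\sin\frac\theta2)^{\beta+1}\cos[(m+\frac12)\theta]$ over $[0,2\pi]$ gives
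\[
(2m+2+\beta)I_{m+1}=(2m-\beta)I_m .
\]
Hence $I_1\le I_2\le\dots\le0$, $I_2-I_1=J$, and $|I_1|=J(4+\beta)/(2+2\beta)\le2J$. In particular $J\le I_m-I_1\le2J$ for all $m\ge2$. If $G_1<0$, every $\lambda_m$ with $m\ge2$ is negative, as required in (iv). If $G_1>0$, then
\[
R^2\lambda_2=-3[1+o(1)]+3(R/R_+)^{3+\beta}[1+o(1)].
\]
For $m\ge3$, the two terms of (\ref{lm}) are at most $-8+o(1)$ and $[6+o(1)](R/R_+)^{3+\beta}$. These modes therefore decay as long as $(R/R_+)^{3+\beta}$ stays below a fixed number less than $4/3$. This gives the signs required in (iii).

In each range claimed to be stable, we have shown that zero is a semisimple eigenvalue with eigenspace spanned by $\partial_xb$ and $\partial_yb$, and that the rest of the spectrum lies in $\Rea\lambda<0$. We now use the generalised principle of linearised stability (Ref.~\cite{PSZ}, Theorem 2.1 and the remarks after it). It concerns a parabolic equation with maximal $L^p$ regularity and a $C^1$ nonlinearity, near a $C^1$ manifold of equilibria tangent to the kernel of the linearisation. If zero is semisimple and the remaining spectrum lies in $\Rea\lambda<0$, the equilibrium is stable in the trace space, and nearby solutions converge exponentially to a point of the manifold. We apply it to $b-b_s$ and its translates, with $p=2$, base space $H^1$, domain $H^3$ and trace space $H^2$. The nonlinearity is smooth because $H^2$ is an algebra. The spectrum in $\Rea\lambda\ge-c_0/2$ is the same on $H^1$ as on $L^2$, since it is discrete in both cases and the generalised eigenfunctions lie in every $H^j$. This proves the stability statements.

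Two assertions of Theorem \ref{T2} remain. If $\mu'(R)=0$, then $db_s/dR=0$, so $\partial_Rb_R\in H^2$ is a radial null vector of $\cL$. It is not zero, because its value at $r=R$ is $-b_R'(R)=-U'(0)+O(\eta)$. This forces $\lambda_0=0$. By (\ref{l0}), $\mu'$ has a constant sign on each of the ranges $R\le(1-\epsilon)R_-$ and $R\ge(1+\epsilon)R_-$. The signs follow from (\ref{law}), which for $G_0>0$ reads
\begin{equation}\label{law2}
\frac{\mu(R)}{\mu_*}-1=\frac{\nu}{R_-}\Big(\frac{R_-}{R}+\frac{R^2}{2R_-^2}\Big)[1+o(1)].
\end{equation}

For the bifurcation, we may assume $(1+\epsilon)^{3+\beta}<4/3$. Fix a large $L$ and work with functions even in $x$ and in $y$. For $|R/R_+-1|\le\epsilon$, the operator $\cL$ is invertible on the invariant complement of $\varphi_2\cos2\theta$, and this splitting is continuous in $R$. Solve the stationary equation on that complement by the implicit function theorem. This gives $b=b_R+t\varphi_2\cos2\theta+O(t^2)$ and leaves one scalar equation, $t\lambda_2(R)+O(t^2)=0$, which is continuous in $R$. Since $\lambda_2$ has opposite signs at the ends of the interval, there is a solution for every small $t\ne0$. Theorem \ref{T2} is proved.

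Equation (\ref{law2}) describes how aridity controls the size. The branch turns back at an aridity $\mu_{\min}$, and in case (iii) the circular shape loses stability at an aridity $\mu_{\max}$. To leading order,
\[
\frac{\mu_{\min}}{\mu_*}-1\simeq\frac{3\nu}{2R_-},\qquad \frac{\mu_{\max}}{\mu_*}-1\simeq\pi\nu\gamma G_0\frac{R_+^2}{L^2},\qquad \frac{R_+}{R_-}\propto L^{\beta/(9+3\beta)} .
\]
Between these thresholds the stable circle widens with aridity. For $R\gg R_-$ its area is asymptotically proportional to $\mu-\mu_*$.

The hypotheses are easy to check for the usual kernels. If $\hat K\ge0$, then $\hat K$ is integrable because $K$ is bounded, and $G_0=\int\hat G\,d{\bf k}/4\pi^2>0$. Such a kernel gives stable FCs for \emph{every} $\xi_f>1$ and \emph{every} $\xi_c>0$, once $L$ is large. The Lorentzian kernels are positive mixtures of Gaussians, and their transforms are positive and decay rapidly. For them, as for the Gaussian, $\beta=2$ and $G_1=\int k^2\hat G\,d{\bf k}/16\pi^2>0$. So $R_+\propto L^{4/5}$, whatever the tail exponent $n$. For $K=e^{-r^2}/\pi$ we find explicitly
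\[
R_-^3=\frac{\chi L^2}{2\gamma\ln(1+\chi)},\qquad R_+^5=\frac{3L^4}{2\gamma}\Big(\int_0^\infty\frac{t\,dt}{e^t+\chi}\Big)^{-1}.
\]
The exponential kernel $e^{-r}/2\pi$ has $\hat K=(1+k^2)^{-3/2}$, $\beta=1$ and $G_1=1/2\pi$, so that $R_+^4=45\pi L^3/(16\gamma)$.

Positivity of $\hat K$ is not essential. If $K$ is largest at the origin and $\chi<1/2$, then (\ref{noT}) holds, and (\ref{G0}) gives $G_0\ge K(0)(1-2\chi)/(1-\chi)>0$. Part (ii) then covers even the top-hat kernel. For $K\propto e^{-r^4}$, Eq.~(\ref{G1}) gives $G_1<0$, so this very light tail has a wider stable range than any Lorentzian. In contrast, the heavy-tailed kernel $K\propto r^2(1+r^2)^{-n-1}$ with $\chi<1$ has $G_0<0$, and all the circles of Theorem \ref{T1} are unstable.

Bistability of the uniform states is not needed either. A uniform cover satisfies $\mu=(1-b)e^{(\xi_f-\xi_c)b}$, and uniform bare soil is unstable for $\mu<1$. If $\xi_c\ge\xi_f-1$, a uniform cover exists only for $\mu<1$, so the model is bistable at no aridity. Theorem \ref{T2} still gives stable FCs for all kernels with $\hat K\ge0$. Their interior stays bare because the surrounding plants hold the mortality there near $M_*>1$.

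The condition $\xi_f>1$, on the other hand, cannot be dropped in this regime. Our circles have depth of order one and satisfy $\|b-b_s\|_2=o(L)$. Consider any positive stationary state that tends to $b_s$ and has a minimum $b_{\min}<b_s$. At the minimum $\nabla^2b\ge0$, so
\[
g(b_{\min})\le g(b_s)\exp\big(\xi_c\|K\|_2\|b-b_s\|_2/L\big).
\]
If $0\le\xi_f\le1$, then $g$ is strictly decreasing on $[0,1]$, and $\|b-b_s\|_2=o(L)$ forces $b_s-b_{\min}\to0$.

So far the circles were smaller than the competition range, and one might expect the tail to become necessary for wider ones. It does not. For $q>0$ define
\[
\tau_m=\int_0^{2\pi}K\Big(2q\sin\frac\theta2\Big)\cos m\theta\,d\theta,\qquad T_0=\tau_0-\tau_1,\qquad T=\sup_{m\ge2}\frac{\tau_1-\tau_m}{m^2-1}.
\]

\begin{theorem}\label{T3}
Fix $\xi_f>1$ and $q>0$. Let $K$ be continuous and not identically zero on $[0,2q]$. Then $0\le T<T_0$. Fix $\alpha>0$ and choose $\xi_c$ so that $\gamma=\alpha/L$. For all large $L$, Eq.~(\ref{model}) has a positive radial stationary solution $b=U(r-qL)+O(1/L)$ at an aridity $\mu=M_*+O(1/L)$. It is stable if
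\[
T<\frac1{\alpha q^3}<T_0,
\]
and unstable if $1/(\alpha q^3)$ lies outside $[T,T_0]$.
\end{theorem}

\begin{proof}
For $m\ge2$ and $0<\theta<2\pi$ we have $1-\cos m\theta<m^2(1-\cos\theta)$. Integration against the kernel gives $(\tau_1-\tau_m)/(m^2-1)<T_0$. The left side tends to zero as $m\to\infty$, and $T_0>0$. Hence $0\le T<T_0$.

Now put $R=qL$ and let $L\to\infty$. Since $\xi_c=O(1/L)$, condition (\ref{noT}) holds with $\vartheta\ge1/2$. In the construction of the circle and the count of eigenvalues, the smallness of $R/L$ was used in three places: for the residual and the error in (\ref{lin}), for the non-local term in the proof of (\ref{apriori}), and in (\ref{op}). Each of these non-local contributions carries a factor $\xi_c$, and so is now $O(1/L)$ directly. Inequality (\ref{L2}) still controls the $L^2$ part of the norm. We therefore obtain the circle with $\eta=1/L$, the bound (\ref{coerc}), and the simple real eigenvalues $\lambda_m=o(1)$ for $m=o(R)$.

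The screening lemma is not needed. By (\ref{barrier}), an eigenfunction satisfies $|\varphi_m|\le Ce^{-c|r-R|}+C\|w\|_\infty/L$. Convolution with $K_L$ gives $\|w\|_\infty\le CR/L^2+C\|w\|_\infty/L$. So (\ref{decay}) holds with $C/L^2$ as its last term. Equation (\ref{L1}) follows, and the boundary term in Green's identity is $O(L^{-3})=o(1/R)$. The region $r>3R$ contributes $O(L^{-2})$ to $w$. By (\ref{L1}) and the continuity of $K$, Eq.~(\ref{form}) holds with
\[
\Theta=R/L^2,\qquad \Omega_j(t)=\int_0^{2\pi}K(q|t-e^{i\theta}|)\cos j\theta\,d\theta .
\]
Equation (\ref{master}) becomes
\[
R^2\lambda_m=(1-m^2)[1+o(1)]+\alpha q^3(\tau_1-\tau_m)+o(1)\qquad(m\neq1).
\]
All these eigenvalues are negative if $\alpha q^3T<1<\alpha q^3T_0$. One is positive if either inequality is strictly reversed. Nonlinear stability follows from Ref.~\cite{PSZ} as before.
\end{proof}

In Theorem \ref{T3} we have $\mu>1$, and the uniform cover is stable at all wavelengths. This is the bistable setting in which Ref.~\cite{FTEC} expected rapidly decaying kernels to fail. The theorem applies even to a compactly supported kernel and a circle so wide that its opposite edges do not compete directly. The restoring effect then comes from the way competition at the edge varies with curvature.

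We have proved that the non-local vegetation model (\ref{model}) has nonlinearly stable fairy circles without a heavy-tailed kernel and without bistability of its uniform states. At fixed competition strength, the value of the screened kernel at the origin sets the fringe, the size--aridity law and the smallest stable radius. Its shape near the origin sets the onset of deformation. All the results require $L$ to be large, and we have not estimated how large. They therefore do not cover the value $L=1.5$ simulated in Ref.~\cite{FTEC}, or test the size exponent fitted there. The water-transport model also simulated in that work, and the interaction of several circles, are not treated here.

\end{document}
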